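# Indexing Weighted Sequences in o(nz) Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known index for a weighted sequence of length $n$ with probability threshold $1/z$ takes $O(nz)$ words, is built in $O(nz)$ time, and answers queries in optimal time. We reduce its size by a factor of $\log^{1-\varepsilon}(nz)$, keeping both the construction time and the optimal query time. We also give a worst-case trade-off that saves polynomial factors. At its extreme, the index takes $O(n)$ words and its query time is polynomial in $z$ and $\log n$ per occurrence.

## 1. Introduction

A *weighted sequence* $X$ of length $n$ is a sequence of probability distributions $p_0,\dots,p_{n-1}$ on an alphabet $\Sigma$. For a string $P$ of length $m$, let
$$\operatorname{pr}(P,i)=\prod_{j=0}^{m-1}p_{i+j}(P[j]),$$
with value $0$ if $i+m>n$. Given $z\ge1$, the string $P$ is *solid at $i$*, or *occurs at $i$*, if $\operatorname{pr}(P,i)\ge 1/z$. An index receives a nonempty pattern $P$ and must count or report the positions where it occurs. We write $\mathrm{occ}$ for their number.

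**Model.** We use the model of [1, 2]. The alphabet has constant size $\sigma\geq 2$. Put $L=\lceil\log_2(2nz)\rceil$. The machine is a word RAM with $\Omega(L)$-bit words. Probabilities are stored as fixed-point logarithms, so products, quotients and comparisons are exact and take constant time. From its logarithm, a probability can be computed to $O(L)$ bits of absolute precision in $L^{O(1)}$ time. The notation $\tilde O$ hides factors $L^{O(1)}$.

### Previous results

Barton, Kociumaka, Pissis and Radoszewski [1] gave an index of $O(nz)$ words, built in $O(nz)$ time, that counts in $O(m)$ time and reports in $O(m+\mathrm{occ})$ time. Later work simplified it [2] and gave an array-based version [3]. The bounds have not changed: they are described as the state of the art in [4] and are still the ones quoted in 2026 [5].

Smaller space has been achieved only with other concessions.

* Gabory et al. [4] obtain expected size $O(n+(nz/\ell)\log z)$. Their index handles only patterns of length at least a prescribed $\ell$, and its query bounds hold in expectation.
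* Without an index, a query takes $O(n\log z)$ time [6].
* The related *property indexing* problem on a string of length $K$ has compressed solutions. Hon et al. [7] support reporting. Pissis and Thankachan [8] support counting, either in $O(m)$ time with $O(K(\log\log K)^2)$ bits or in $O(m\log^\varepsilon K)$ time with $O(K)$ bits. Under the reduction of [2], however, these structures count or report position $i$ exactly $\lfloor z\operatorname{pr}(P,i)\rfloor$ times, which can be as large as $\lfloor z\rfloor$.

### New results

**Theorem 1.** For every constant $0<\varepsilon<1$, each of the following indexes can be built deterministically in $O(nz)$ time.

* **(a)** An index of $O(nzL^{\varepsilon})$ **bits** that counts in $O(m)$ time and reports in $O(m+\mathrm{occ})$ time.
* **(b)** An index of $O(nz)$ **bits** that counts in $O(m)$ time and reports in $O(m+\mathrm{occ}\cdot L^\varepsilon)$ time.

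Neither index accesses $X$ during a query.

**Theorem 2.** For every $\tau\ge1$ there is an index of $O(n+nz/\tau)$ words that counts in $O(m)+\tilde O(\tau^3)$ time and reports in $O(m)+\tilde O(\tau^3+\tau^2\mathrm{occ})$ time. It is built by a Las Vegas algorithm in $\tilde O(nz)$ expected time.

In both theorems, queries are deterministic and exact. Their time bounds hold in the worst case, for patterns of every length.

| Index | Words | Counting | Reporting |
|---|---|---|---|
| [1, 2] | $O(nz)$ | $O(m)$ | $O(m+\mathrm{occ})$ |
| Theorem 1(a) | $O(nz/L^{1-\varepsilon})$ | $O(m)$ | $O(m+\mathrm{occ})$ |
| Theorem 1(b) | $O(nz/L)$ | $O(m)$ | $O(m+\mathrm{occ}\,L^\varepsilon)$ |
| Theorem 2, $\tau=z$ | $O(n)$ | $O(m)+\tilde O(z^3)$ | $O(m)+\tilde O(z^3+z^2\mathrm{occ})$ |

Theorem 1(a) strictly improves the main theorem of [1, 2]. To my knowledge, Theorem 2 gives the first index of size $O(nz^{1-\delta})$, for any fixed $\delta>0$, whose worst-case query time is polynomial in $m$, $z$, $\log n$ and $\mathrm{occ}$.

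There are two by-products. Proposition 7 counts property occurrences in $O(K)$ bits and $O(m)$ time, improving both bounds of [8] for that problem on constant alphabets. Corollary 11 gives a single linear-size index for all thresholds.

### Ideas and credit

Theorem 1 compresses an array of sorted *truncated* suffixes. Compressed suffix arrays [9, 10] rely on the fact that deleting a common prefix preserves lexicographic order. To move between truncated suffixes we must also append letters, and this does not preserve order: $\mathtt a<\mathtt{aa}$, but $\mathtt{ab}>\mathtt{aab}$. Our main observation is that, after a suitable grouping, the resulting permutation is a product of two stack permutations. It can therefore be stored in $O(1)$ bits per element and evaluated in constant time. We combine this with the multilevel sampling of [9, 10] and the document retrieval methods of [11, 12].

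Theorem 2 uses arithmetic coding to generate any maximal solid factor from $O(n)$ words. It then stores only the skeleton of a range tree and recovers the contents by function inversion [16, 17]. Function inversion was applied to implicit sets by Aronov et al. [21] and to mismatch indexing by Bibbens et al. [22].

## 2. Tools

Positions and ranks start at $0$, and $T[a..b)$ denotes $T[a]\cdots T[b-1]$. In lexicographic order, a proper prefix precedes its extensions. We write $\operatorname{lcp}$ for the length of the longest common prefix.

We use the following known results, all deterministic.

**(F1)** For an input of length $k$, each of the following is supported in $O(1)$ time by an $O(k)$-bit structure built in $O(k)$ time [13, 14]:

* rank and select on a bit vector;
* finding the matching parenthesis in a balanced sequence;
* finding the position of a range minimum in an array, without keeping the array.

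**(F2)** After linear-time preprocessing of a string, the lcp of any two of its suffixes can be found in $O(1)$ time [15]. Any $q$ fragments of a string of length $K$ can be sorted lexicographically in $O(K+q)$ time [3].

**(F3)** (*$z$-estimations* [2].) In $O(nz)$ time one can construct strings $S_j\in\Sigma^n$ and nondecreasing functions $e_j$, for $0\le j<\lfloor z\rfloor$, with $i\le e_j(i)\le n$ and the following property. For every $P$ and $i$, exactly $\lfloor z\operatorname{pr}(P,i)\rfloor$ of the strings $S_j[i..e_j(i))$ start with $P$.

We also need two simple encodings.

**Sparse sets (Elias–Fano coding).** Let $Q\ge2$, and let $Y\subseteq[0,QM)$ be a set of $k$ integers, each fitting in $O(1)$ words. List the members in increasing order and store their remainders modulo $Q$. For each $q<M$, store in unary the number of members with quotient $q$. This takes $O(k\log Q+M)$ bits and is built from the sorted list in $O(k+M)$ time.

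By (F1), we can retrieve the member of a given rank in constant time. We can also compute the rank of a member $y$ in constant time if we are given its *hint*, the number of smaller members with the same quotient. A hint takes $O(\log Q)$ bits.

**Stack permutations** (see [23]). Call a permutation $\pi$ of $\{0,\dots,k-1\}$ a *stack permutation* if
$$a<b<c\ \text{ and }\ \pi(a)>\pi(c)\quad\Longrightarrow\quad\pi(a)>\pi(b).$$
A permutation that maps each of several consecutive blocks to itself by a stack permutation is again a stack permutation.

**Lemma 3.** A stack permutation can be encoded in $O(k)$ time and $O(k)$ bits so that it can be evaluated in $O(1)$ time.

*Proof.* By the defining condition, the indices $b$ with $\pi(b)<\pi(0)$ are exactly $1,\dots,\pi(0)$. Recursively arrange these as the descendants of node $0$, and arrange the remaining indices as the later trees of an ordered forest. In this forest, the node of preorder rank $a$ has postorder rank $\pi(a)$.

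Store the parenthesis sequence of the forest. Then $\pi(a)$ is the rank, among closing parentheses, of the match of the opening parenthesis of rank $a$. This is computed by (F1).

To generate the sequence, push $0,1,\dots$ on a stack. Pop whenever the top element $a$ has $\pi(a)$ equal to the number of pops so far. ∎

## 3. Compressing sorted truncated suffixes

Let $T\in\Sigma^K$, where $K$ exceeds a suitable constant. Let $e(0)\le\dots\le e(K-1)\le K$ satisfy $e(u)\ge u$, and put $F_u=T[u..e(u))$. The *property suffix array* $\mathrm{PSA}$ [3] lists the indices $u$ in increasing order of $(F_u,u)$.

### 3.1 The sliding window

Move a window $[l,r)$ from $[0,0)$ to $[K,K)$, increasing one endpoint by one in each step. For $u=0,\dots,K-1$:

1. increase $r$ until $r=e(u)$;
2. if $r=u$, increase $r$ once more;
3. increase $l$ from $u$ to $u+1$.

This is well defined because $\max(e(u),u+1)\le e(u+1)$.

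For each *time* $t\in\{0,\dots,2K\}$, let $W_t$ be the content of the window after $t$ steps. The times $t_u=u+e(u)$ are strictly increasing, and $W_{t_u}=F_u$.

Order the times by the key $(W_t,t)$ and call this order $\prec$. By (F2) and radix sort, we can compute $\prec$ in $O(K)$ time, together with order-preserving integer names for the strings $W_t$.

Suppose that between times $t$ and $t+d$ the left endpoint passes over the word $U$ and the right endpoint passes over the word $D$. Then $d=|U|+|D|$ and
$$W_tD=UW_{t+d}.\tag{1}$$

**Lemma 4.** Fix $s\ge1$ and words $U,D$ with $d=|U|+|D|\le s$. Let $C$ be a set of times that satisfy (1) and whose lengths $|W_t|$ are all congruent modulo $s$. Consider the permutation that sends the $\prec$-rank of $t$ in $C$ to the $\prec$-rank of $t+d$ in $C+d$. It is a product of two stack permutations.

*Proof.* By (1), the target order sorts $C$ by $(W_tD,t)$. We pass through an intermediate order:
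$$(W_t,\,t)\ \longrightarrow\ (W_tD,\,-t)\ \longrightarrow\ (W_tD,\,t).$$
The second step reverses consecutive blocks, so it is a stack permutation.

For the first step, let $V<V'$ be strings whose lengths are congruent modulo $s$. We claim that
$$V'D<VD\iff V'<VD.\tag{2}$$

The forward implication follows from $V'\le V'D$.

Conversely, suppose $V<V'<VD$. Then $V'=VY$ for a nonempty word $Y<D$. The congruence gives $|Y|\ge s\ge|D|$, so $Y$ is not a proper prefix of $D$. Hence $Y$ and $D$ have a first mismatch, and there $Y$ has the smaller letter. Thus $YD<D$, which proves (2).

Now take $t\prec t'$ in $C$. By (2), the first step inverts this pair exactly when
$$W_{t'}=W_t\quad\text{or}\quad W_{t'}<W_tD.$$
If this condition holds for $t'$, it also holds for every $t''\in C$ with $t\prec t''\prec t'$, because $W_t\le W_{t''}\le W_{t'}$. This is the definition of a stack permutation. ∎

### 3.2 Jumping forward in constant time

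For a set $A$ of times, let $\operatorname{rk}_A(t)$ denote the $\prec$-rank of $t$ in $A$.

**Lemma 5.** Let $1\le s=O(\log K)$. Let $A,A'$ be sets of times, and let $\varphi:A\to A'$ satisfy $0\le\varphi(t)-t\le s$. In $O(K)$ time one can build a structure of $O(s|A|+|A'|)$ bits that, given $\operatorname{rk}_A(t)$, returns $\operatorname{rk}_{A'}(\varphi(t))$ and $\varphi(t)-t$ in $O(1)$ time.

*Proof.* The *class* of $t\in A$ is the triple $(U,D,|W_t|\bmod s)$, where $U$ and $D$ are the words passed over between times $t$ and $\varphi(t)$. Encode the class as an integer $\gamma(t)<Q=2^{O(s)}$. It can be computed in constant time from $T$ packed into words.

The class determines $\varphi(t)-t=|U|+|D|$. In particular, $\varphi$ is injective on each class. So both of the sets
$$Y_1=\{\gamma(t)|A|+\operatorname{rk}_A(t):t\in A\},\qquad
Y_2=\{\gamma(t)|A'|+\operatorname{rk}_{A'}(\varphi(t)):t\in A\}$$
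have one member for each $t\in A$. Store them as sparse sets. In an array indexed by $\operatorname{rk}_A(t)$, store $\gamma(t)$ and the hint of the member of $Y_1$ that belongs to $t$.

Each class occupies the same block of ranks in $Y_1$ as in $Y_2$. Within that block, the map from ranks in $Y_1$ to ranks in $Y_2$ is the permutation of Lemma 4. The whole map is therefore a product of two stack permutations, which we store by Lemma 3. The total space is $O(s|A|+|A'|)$ bits.

A query reads the class and the hint, computes the rank in $Y_1$, and applies the two permutations. It then retrieves the member of $Y_2$ with the resulting rank and reduces it modulo $|A'|$.

Every order used in the construction sorts $O(K)$ constant-length tuples of $O(\log K)$-bit integers. For the intermediate order, the tuple is $(\gamma(t),\text{name of }W_{\varphi(t)},-t)$. Radix sort thus gives construction time $O(K)$. ∎

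**Lemma 6.** For every constant $0<\varepsilon<1$, $\mathrm{PSA}$ can be encoded in $O(K)$ time in either of two ways:

* **(a)** in $O(K\log^\varepsilon K)$ bits, with $O(1)$ access time;
* **(b)** in $O(K)$ bits, with $O(\log^\varepsilon K)$ access time.

*Proof.* Put $h=\lceil1/\varepsilon\rceil$ and $b=\lceil(\log K)^{1/h}\rceil$. Then $b=O(\log^\varepsilon K)$ and $b^h=\Theta(\log K)$.

For $0\le j\le h$, let $A_j$ consist of $2K$ and all times divisible by $b^j$, so $|A_j|=O(K/b^j)$. Store $A_h$ explicitly in $\prec$-order, using $O(K)$ bits. We first show how to recover $t$ from $\operatorname{rk}_{A_0}(t)$.

(a) For each $j<h$, apply Lemma 5 with $s=b^{j+1}$ to the map $A_j\to A_{j+1}$ that rounds a time up to the nearest member of $A_{j+1}$. Each level takes $O(Kb)$ bits. A query follows the $h$ maps, reads the time reached in $A_h$, and subtracts the accumulated shifts.

(b) For each $j<h$, apply Lemma 5 with $s=b^j$ to the map that sends a time in $A_j$ to the next later time in $A_j$ and fixes $2K$. Also store a bit vector that marks $A_{j+1}$ within the $\prec$-order of $A_j$. Each level takes $O(K)$ bits. At level $j$, fewer than $b$ jumps reach a marked time, and a rank query then moves to level $j+1$. We finish as in (a), in total time $O(hb)$.

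Finally, store two bit vectors that mark the times $t_u$, one in $\prec$-order and one in numerical order. The restriction of $\prec$ to these times is the order of $\mathrm{PSA}$. A select query on the first vector therefore turns an index of $\mathrm{PSA}$ into $\operatorname{rk}_{A_0}(t_u)$. After recovering $t_u$, a rank query on the second vector gives $u$. We also obtain $e(u)=t_u-u$. ∎

### 3.3 Searching

**Proposition 7.** Either encoding of Lemma 6 can be augmented, in $O(K)$ time and with $O(K)$ bits, to find in $O(m)$ time the interval of $\mathrm{PSA}$ whose strings $F_u$ start with $P$. In particular, $O(K)$ bits suffice to count such $u$ in $O(m)$ time.

*Proof.* Store $T$ in packed form. Store $(u,e(u))$ explicitly for every $\lceil\log K\rceil$-th entry of $\mathrm{PSA}$.

Given $P$, pack it in $O(m)$ time. Comparing $P$ with a fragment of $T$ then takes $O(1+m/\log K)$ time.

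Find each end of the interval by binary search, first among the explicit entries and then within one gap between them. This uses $O(\log K)$ comparisons and only $O(\log\log K)$ accesses to the encoded array. The total time is
$$O(m+\log K+\log^\varepsilon K\log\log K)=O(m+\log K).$$

This is $O(m)$ when $m>\frac12\log_\sigma K$. There are only $O(\sqrt K)$ shorter patterns, and we tabulate their intervals in $O(\sqrt K\log K)$ time and bits. ∎

## 4. Proof of Theorem 1

Apply (F3). Let $T$ be the concatenation of the strings $S_j$, so $K=n\lfloor z\rfloor$. Set $e(jn+i)=jn+e_j(i)$. This function satisfies the conditions of Section 3.

Give index $x$ of $\mathrm{PSA}$ the *colour* $\mathrm{PSA}[x]\bmod n$. Proposition 7 finds the interval $[a,b]$ of $P$ in $O(m)$ time. By (F3), the occurrences of $P$ in $X$ are exactly the distinct colours in this interval. If the interval is empty, we are done.

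Otherwise, we count and list the colours using $O(K)$ further bits, following Muthukrishnan [11] and Sadakane [12]. Write $G_x=F_{\mathrm{PSA}[x]}$. Let $\operatorname{prev}(x)$ be the last index before $x$ with the same colour, or $-1$ if there is none.

**Counting.** For each $x$ with $y=\operatorname{prev}(x)\ge0$, place a token at an index $k\in(y,x]$ that minimises $\operatorname{lcp}(G_{k-1},G_k)$. Since the strings are sorted, this minimum equals $\operatorname{lcp}(G_y,G_x)$.

We claim that the token lies in $(a,b]$ exactly when both $y$ and $x$ lie in $[a,b]$. If both lie there, then $k\in(y,x]\subseteq(a,b]$. Conversely, suppose $k\in(a,b]$. Then $G_{k-1}$ and $G_k$ start with $P$, so the minimum is at least $m$. Hence all of $G_y,\dots,G_x$ start with $P$.

It follows that
$$\mathrm{occ}=(b-a+1)-\#\{\text{tokens in }(a,b]\}.$$
There are at most $K$ tokens. Storing their counts in unary lets us evaluate this formula in constant time.

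**Reporting.** Store a range-minimum structure for $\operatorname{prev}$, and an $n$-bit array of marks that is initially clear. Starting with $[a,b]$, process a nonempty interval $J$ as follows. Find $x\in J$ that minimises $\operatorname{prev}(x)$, and compute its colour. If the colour is marked, return. Otherwise report and mark it, process the part of $J$ to the left of $x$, and then process the part to the right.

To see that this is correct, call $x\in[a,b]$ *first* if $\operatorname{prev}(x)<a$. Each colour in $[a,b]$ has exactly one first index. By induction, when we begin processing $J$, only first indices have been reported, including all those to the left of $J$ and none inside $J$. There are two cases.

* If $J$ contains a first index, then the minimiser is first, and its colour is unmarked.
* Otherwise, the first index of the minimiser's colour lies to the left of $J$. The colour is marked, and we correctly return.

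Thus every colour is reported once, using $O(\mathrm{occ})$ accesses to $\mathrm{PSA}$. We then clear the marks using the output list.

By (F1) and (F2), both structures are built in $O(K)$ time from the uncompressed array, which is then discarded. The two cases of Lemma 6 give the two cases of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 One representative per occurrence

Let $H$ be the *heavy string* of $X$ [1], so $H[i]$ is a most probable letter of $p_i$. For a string placed at position $i$, a *mismatch* is a position where it differs from $H$. Each mismatching letter has probability at most $1/2$. A solid string therefore has at most $\log_2z$ mismatches [6]. We describe it in $O(L)$ words by its start, its length and its list of mismatches.

An *entry* is a pair $\eta=(i,F)$ such that $F$ is solid at $i$ and no proper extension of $F$ to the right is solid at $i$. The string $F$ may be empty. Let $d(\eta)$ be the length of the shortest prefix of $F$ that contains all its mismatches.

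**Lemma 8.** $P$ occurs at $i$ if and only if there is an entry $\eta=(i,F)$ such that $F$ starts with $P$ and $d(\eta)\le m$. This entry is unique.

*Proof.* If $P$ is solid at $i$, extend it by heavy letters for as long as it stays solid. When the heavy letter fails, every letter fails, so the result is an entry with the required properties.

Conversely, a prefix of a solid string is solid. Any entry with the stated properties consists of $P$ followed by heavy letters, and maximality determines its length. ∎

The *base structure* consists of $X$, the prefix products of the probabilities $p_i(H[i])$, and the suffix tree of $H$ with lcp support. It takes $O(n)$ words and does not depend on $z$ or $\tau$.

By jumping from mismatch to mismatch, we can compute the exact probability of a described string in $O(L)$ time. In the same way, we can compare two described strings in $O(L)$ time.

We can also compare an entry with $P$ in $O(L)$ time, after $O(m)$-time preprocessing of $P$. For this, compute the matching statistics of $P$ against $H$ [15]. For each $j$, they give the length $\mu_j$ of the longest prefix of $P[j..m)$ that occurs in $H$, and a position $o_j$ where it occurs. Then
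$$\operatorname{lcp}(P[j..m),H[q..n))=\min\{\mu_j,\ \operatorname{lcp}(H[o_j..n),H[q..n))\},$$
so each jump again takes constant time.

### 5.2 Generating entries from linear space

**Lemma 9.** There are a prime $R=\Theta(nz)$ and a map $\operatorname{dec}$ on $\{0,\dots,R-1\}$, whose values are entries or $\bot$, such that every entry has exactly one preimage. The map can be evaluated in $\tilde O(1)$ time from the base structure.

*Proof.* Fix a start $i$. At each position, order the letters with the heavy letter first. As in arithmetic coding, set $\lambda(S)=0$ for the empty string $S$, and define
$$\lambda(Sc)=\lambda(S)+\sum_{c'\text{ before }c}\operatorname{pr}(Sc',i),\qquad
I(S)=[\lambda(S),\ \lambda(S)+\operatorname{pr}(S,i)).$$
If $S$ is a prefix of $S'$, then $I(S')\subseteq I(S)\subseteq[0,1)$. If neither string is a prefix of the other, their intervals are disjoint.

*Codes.* Let $Z=16\lceil z\rceil$. Only mismatches contribute to $\lambda(S)$. So for solid $S$, each endpoint of $I(S)$ is a sum of $O(L)$ probabilities, each of which we can compute exactly in logarithmic form. In $\tilde O(1)$ time, a fixed deterministic procedure can therefore compute integers within distance $2$ of the two endpoints and of the midpoint of $Z\cdot I(S)$. Call the approximate midpoint $\operatorname{code}(S)$.

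For an entry $(i,F)$, the interval $Z\cdot I(F)$ has length at least $16$. Hence $\operatorname{code}(F)$ lies inside it, at distance at least $6$ from both ends. In particular, $0\le\operatorname{code}(F)<Z$.

*A prefix test.* Given an integer $x$, say that $S$ is *accepted* if it is solid at $i$ and $x$ lies between the approximate endpoints of $Z\cdot I(S)$. Solidity is tested exactly.

Suppose $x=\operatorname{code}(F)$ for an entry $(i,F)$. Then the accepted strings are exactly the prefixes of $F$:

* A prefix of $F$ is solid and its interval contains $I(F)$, so it is accepted.
* A proper extension of $F$ is not solid.
* For any other $S$, the interval $Z\cdot I(S)$ is at distance at least $6$ from $x$, so $S$ is rejected.

*Decoding $(i,x)$.* Start from the empty string. Use binary search to append the longest accepted run of heavy letters. Then try each non-heavy next letter. If one is accepted, append it and repeat; otherwise stop.

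For every $x$, the current string stays solid, so there are at most $\log_2z+1$ rounds. If $x=\operatorname{code}(F)$, the result is $F$. For a general $x$, let $S$ be the result. Return $(i,S)$ if it is an entry and $\operatorname{code}(S)=x$, and return $\bot$ otherwise.

Every entry now has exactly one preimage among the $nZ$ pairs $(i,x)$. Pad the domain to a prime size $R\le2nZ$ with elements that map to $\bot$. ∎

### 5.3 Listing preimages

The next lemma uses rainbow tables [18]. Rigorous analyses of such tables were recently given in [19, 20], and we claim no novelty for the lemma. We include a proof of the zero-error, worst-case form that we need.

**Lemma 10.** Let $R$ be prime, and let $\Delta\ge 1$ be an integer with $4\Delta^3\le R$. Suppose that every value of $f:\mathbb F_R\to\mathbb F_R$ has at most $\Delta$ preimages. There is a structure of $O((R/\Delta)\log R)$ words that lists $f^{-1}(y)$ for any $y$, using $\Delta^3\log^{O(1)}R$ operations and evaluations of $f$ in the worst case. It is built with $R\log^{O(1)}R$ expected operations and evaluations.

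*Proof.* Put $M=\lfloor R/(4\Delta^2)\rfloor$. Then $M\ge\Delta$ and $M\ge R/(8\Delta^2)$.

*Tables.* A table uses independent uniformly random affine maps $g_1,\dots,g_{\Delta-1}$ of the form $y\mapsto\alpha y+\beta$, with $\alpha,\beta\in\mathbb F_R$. It has $M$ *chains*. Each chain starts at an independent uniform point $x_1$ and continues by $x_{j+1}=g_j(f(x_j))$. Its *end value* is $f(x_\Delta)$.

Keep the chains whose end value is unique in the table. Store the affine maps, and store the start and end value of each kept chain, sorted by end value. This takes $O(M)$ words.

*Coverage.* Fix a point $x$ and a chain $A=(x_1,\dots,x_\Delta)$. The points of $A$ are independent and uniform, so $A$ contains $x$ with probability at least $\Delta/(2R)$.

Condition on all the points of $A$. The maps $g_j$ remain independent, and each is constrained at just one argument. Consider another chain $(x'_j)$, and say that it *merges* with $A$ at column $j$ if $f(x'_j)=f(x_j)$. Given that it has not merged before column $j$, the point $x'_j$ is uniform, by pairwise independence of affine maps. It then lies in $f^{-1}(f(x_j))\cup\{x\}$ with probability at most $2\Delta/R$.

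Take a union bound over all columns and all other chains. With probability at least $1-2M\Delta^2/R\ge\frac12$, no other chain merges with $A$ or contains $x$. In that case $A$ is kept.

The events "$A$ is kept and is the only chain containing $x$" are disjoint for different $A$. So $x$ lies on a kept chain with probability at least
$$\frac{M\Delta}{4R}\ge\frac1{32\Delta}.$$

*Construction.* Take $\lceil32\Delta\ln(2R)\rceil$ independent tables. With probability at least $1/2$, every point lies on a kept chain of some table. Verify this by traversing all chains, and restart if it fails. One attempt uses $O(R\log R)$ evaluations. The tables take $O((R/\Delta)\log R)$ words in total.

*Query.* For each table and each column $j$, assume that $f(x_j)=y$ and compute the resulting end value. At most one kept chain has that end value. Regenerate it, and record its $j$-th point if that point maps to $y$. Finally remove duplicates.

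Every preimage lies on a kept chain, so every preimage is found. There are $O(\Delta\log R)$ tables and $\Delta$ columns, and each trial uses $O(\Delta)$ evaluations and one binary search. ∎

### 5.4 An implicit range tree

Set $B=\lceil\tau L^2\rceil$ and $\Delta=B+1$.

If $4\Delta^3>R$, store only the base structure and $R$. A query decodes all $R=\tilde O(\tau^3)$ codes and applies Lemma 8. From now on, assume $4\Delta^3\le R$.

Sort the entries $\eta=(i,F)$ by $(F,i)$. Relative to $P$, an entry is *below* if $F<P$, *matching* if $F$ starts with $P$, and *above* otherwise. These three groups are consecutive in the sorted list. By Lemma 8, we must count or report the matching entries with $d(\eta)\le m$.

**The structure.** There are levels $j=0,\dots,\lceil\log_2R\rceil$. At level $j$, cut the sorted list into *slabs* of $B2^j$ entries. Re-sort each slab by the *priority* $(d(\eta),F,i)$ and cut it into *buckets* of $B$ entries. The last slab of a level, and the last bucket of that slab, may be shorter. Each level has $O(R/B)$ buckets, which we number consecutively from $0$.

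We store only:

* the size of each slab, and its first and last entries in the order $(F,i)$;
* the last entry of each bucket in priority order.

This takes $O(RL/B)$ words per level.

Define $f_j(x)$ to be the number of the level-$j$ bucket that contains $\operatorname{dec}(x)$. If $\operatorname{dec}(x)=\bot$, put $f_j(x)=x$. We can evaluate $f_j$ in $\tilde O(1)$ time: decode $x$, find its slab by binary search, and then find its bucket by binary search.

Every value of $f_j$ has at most $B+1=\Delta$ preimages. Store the structure of Lemma 10 for each $f_j$, which takes another $O(RL/B)$ words per level. We can now list any bucket in $\tilde O(B^3)$ time by inverting $f_j$, decoding the results, and discarding $\bot$.

Beyond the base structure, the total space is $O(RL^2/B)=O(nz/\tau)$ words. Decoding all entries, sorting them and building the tables takes $\tilde O(nz)$ expected time.

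**Queries.** Preprocess $P$ in $O(m)$ time as in Section 5.1. By binary search on the stored entries, find the run of level-$0$ slabs that consist entirely of matching entries.

At most two other level-$0$ slabs can contain matching entries, namely those that straddle a boundary between the three groups. Each is a single bucket, which we list and test directly.

The run is a disjoint union of $O(L)$ slabs from various levels. In each of these slabs, the entries with $d(\eta)\le m$ form a prefix of the priority order. This prefix consists of some whole buckets and part of at most one more. Binary search on the stored last entries identifies these buckets.

To count, we add up the sizes of the whole buckets arithmetically and list only the $O(L)$ partial buckets. This takes $\tilde O(B^3)$ time.

To report, we also list the whole buckets. Apart from at most one per slab, each yields $B$ occurrences, and all these occurrences are distinct by Lemma 8. So we list $O(L+\mathrm{occ}/B)$ buckets, in total time $\tilde O(B^3+B^2\mathrm{occ})$.

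Since $B=\tilde O(\tau)$, Theorem 2 follows. ∎

### 5.5 One index for all thresholds

**Corollary 11.** There is an index of $O(n)$ words, independent of $z$, with the following property. Given both $P$ and $z$ at query time, it reports exactly the positions with $\operatorname{pr}(P,i)\ge1/z$ in time $O(m)+\tilde O(z^3+z^2\mathrm{occ}')$. Here $\mathrm{occ}'$ is the number of positions with $\operatorname{pr}(P,i)\ge1/(2z)$.

*Proof.* For $0\le k\le\lceil\frac13\log_2n\rceil$, apply Theorem 2 with threshold $2^{-k}$ and $\tau=2^k\log_2(2n)$. All these indexes share one base structure, and each adds $O(1+n/\log(2n))$ words. The total is $O(n)$.

If $z\le n^{1/3}$, query the index with $z\le2^k<2z$. It returns at most $\mathrm{occ}'$ entries. From the mismatch list of each entry, compute $\operatorname{pr}(P,i)$ exactly and compare it with $1/z$.

If $z>n^{1/3}$, test every position directly. Jump between the mismatches of $P$ and $H$, and stop once there are more than $\log_2z$ of them. This takes $O(m+nL)=O(m)+\tilde O(z^3)$ time. ∎

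## 6. What remains open

These results reduce the size of the finished index. They do not reduce the construction time or the working space below $O(nz)$. The polynomial saving in Theorem 2 also comes with slower queries. It remains open whether $O(nz^{1-\delta})$ words allow $O(m+\mathrm{occ})$ query time for all $z$.
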